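\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbb V}
\newcommand{\A}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Y}{\mathbf Y^\imath}
\newcommand{\tY}{\widetilde{\mathbf Y}^\imath}
\newcommand{\bS}{\mathbf S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\sfc}{\mathsf c}
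\newcommand{\sft}{\mathsf t}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\AIII}{AIII}

\begin{document}

\title[Presenting convolution algebras of type C]{Presenting the convolution algebras of type C via twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the kernel and the image of the homomorphism of Su and Yang from the twisted Yangian of type $\AIII_{2n}^{(\tau)}$ to the equivariant homology of the generalized Steinberg variety of $\Sp_{2d}$. The kernel is generated by two explicit elements, and the homomorphism is surjective if and only if $d\le 2n$. After adjoining central variables to the twisted Yangian, we obtain a presentation of the convolution algebra for all $n$ and $d$.
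\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A geometric realization of a quantum algebra usually takes the form of a homomorphism to a convolution algebra. The basic examples are due to Ginzburg--Vasserot and Vasserot for quantum affine $\mathfrak{gl}_N$ \cite{GV93,V98}, and to Varagnolo for Yangians of type ADE \cite{Var00}. The image of such a homomorphism measures how much of the geometry is seen by the algebra, and its kernel decides which representations come from the geometry. For the classical Schur algebras, Doty and Giaquinto showed that the kernel is generated by polynomials in the Cartan subalgebra \cite{DG02}. For the degenerate affine Schur algebras, which are quotients of the Yangian of $\mathfrak{gl}_N$, Brundan and Ivanov computed the kernel when $N$ is larger than the degree, using a theorem of Drinfeld \cite{Dr86}, and stated a conjecture for the other cases \cite{BI25}.

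For symmetric pairs of type AIII, the flag varieties of type A are replaced by isotropic flag varieties. Affine iquantum groups of this type have been mapped to the equivariant K-theory of Steinberg varieties in \cite{SW24,LSX26,LXY26}. The rational counterparts of these algebras are the reflection algebras of Molev and Ragoucy \cite{MR02}. Chen, Guay and Ma related them to degenerate affine Hecke algebras by a Schur--Weyl functor \cite{CGM14}, and Nakajima, following Li \cite{Li19}, made them act on cotangent bundles of isotropic flag varieties through stable envelopes \cite{Na25}. The work closest to ours is that of Su and Yang \cite{SY26}, which is based on the Drinfeld type presentation of Lu and Zhang \cite{LZ25}.

We now recall their theorem and state our main result. Fix $n\geq 1$ and put $N=2n+1$. Let $G=\Sp_{2d}(\C)$, let $Z$ be the generalized Steinberg variety of $N$-step isotropic flags in $\C^{2d}$, and let
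\[
\bS_d:=H_*^{G\times\C^*}(Z)
\]
be its convolution algebra. Let $\Y$ be the twisted Yangian of quasi-split type $\AIII_{2n}^{(\tau)}$, a $\C[\hbar]$-algebra with generators $h_{i,r}$ and $b_{i,r}$. Su and Yang construct a homomorphism $\Psi_d:\Y\to\bS_d$, and prove that it becomes surjective when the equivariant parameters are specialized at a semisimple element $(s,t)\in\mathfrak{sp}_{2d}\times\C$ with $t\neq0$ \cite[Theorem 1.1]{SY26}. Define elements of $\Y$ by
\begin{equation}\label{equ:Theta}
\begin{gathered}
K_d^+:=\frac1N\Big(d-\frac n4-\sum_{j=1}^n j\,h_{j,0}\Big),\qquad
K_d^-:=K_d^++h_{n,0}+\frac14+\frac12[b_{n,0},b_{n+1,0}],\\
\Theta_d^\pm:=K_d^\pm(K_d^\pm-1)\cdots(K_d^\pm-d).
\end{gathered}
\end{equation}
Let $\tY:=\Y[p_0,p_2,p_4,\dots]$, where the $p_k$ are central variables. We extend $\Psi_d$ to $\widetilde\Psi_d:\tY\to\bS_d$ by sending $p_k$ to the $k$-th power sum of the equivariant parameters $x_1,\dots,x_d$ of $G$.

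\begin{thm}[Theorems \ref{thm:kernel}, \ref{thm:presentation} and \ref{thm:image}]\label{thm:intro}
The following statements hold over $\C[\hbar]$, for all $n,d\geq1$.
\begin{enumerate}
\item The kernel of $\Psi_d$ is generated, as a two-sided ideal, by $\Theta_d^+$ and $\Theta_d^-$.
\item The homomorphism $\Psi_d$ is surjective if and only if $d\le 2n$. In this range
\[
H_*^{G\times\C^*}(Z)\simeq\Y/(\Theta_d^+,\Theta_d^-).
\]
For $d>2n$, the image of $\Psi_d$ is the preimage of $\bS_{d-N}$ under an explicit homomorphism $\bS_d\to\bS_{d-N}[\eta]$, where $\eta$ is a variable.
\item The homomorphism $\widetilde\Psi_d$ is surjective. Its kernel is generated by $p_0-d$, by $\Theta_d^\pm$, and by the coefficients of the negative powers of $u$ in the series \eqref{equ:relation}.
\end{enumerate}
\end{thm}

Part (3) is a presentation of $\bS_d$ with no restriction on $n$ and $d$. It also shows that $\Psi_d$ is surjective after specialization at any semisimple $(s,t)$, so the hypothesis $t\neq0$ of \cite{SY26} can be dropped. By part (2), the specialization of $s$ cannot be dropped when $d>2n$. The series \eqref{equ:relation} express a divisibility property of the Chern polynomial of one tautological bundle. They say more than the vanishing of Chern classes above the rank, which does not suffice; see Remark \ref{rem:necessary}.

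Here is an outline of the proof. Modulo $\hbar$, the algebra $\tY$ is the enveloping algebra of the Lie algebra of an associative algebra $\A$ of polynomial matrices, and $\bS_d$ is the algebra of symmetric tensors in $\A^{\otimes d}$. A representation factors through the latter if the corresponding representation of the group of units of $\A$ has no poles on the non-invertible matrices. For parts (1) and (2) we show that the scheme of matrices with constant determinant is normal, and that the relations $\Theta_d^\pm=0$ exclude poles in codimension one. This is in the spirit of Renner's extension principle for normal algebraic monoids \cite{Re05}, although our groups are not reductive. For part (3) we detect poles on a two-dimensional family of matrices, and then find the exact $\hbar$-deformation of the resulting relations by a computation in the graded affine Hecke algebra. From \cite{SY26} we use the construction of $\Psi_d$ and basic facts on $\bS_d$, but not the surjectivity theorem.

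Su and Yang ask how their geometrically constructed representations compare with those of \cite{MR02}. We determine which simple modules occur: they are the finite-dimensional ones on which $h_{n,0}$ has an eigenvalue in $\Z-\frac14$, see Theorem \ref{thm:simple}. We do not compute the Drinfeld polynomials attached to a given geometric parameter.

The paper is organized as follows. Section \ref{sec:setup} recalls the homomorphism $\Psi_d$ and computes its classical limit. Section \ref{sec:current} treats the twisted current algebra. The main results are proved in Section \ref{sec:main} and applied to representations in Section \ref{sec:rep}. The verification of the divisibility relations in $\bS_d$ is postponed to Section \ref{sec:relations}.

\section{Steinberg varieties of type C and twisted Yangians}\label{sec:setup}

\subsection{The convolution algebra}
Put $i^*:=N+1-i$ for $1\le i\le N$, and let $\Lambda_d$ be the set of $\bv\in\N^N$ with $v_i=v_{i^*}$ and $\sum v_i=2d$. Let $\mathscr F$ be the variety of flags $0=V_0\subset\dots\subset V_N=\C^{2d}$ with $V_i^\perp=V_{N-i}$; its components are indexed by $\Lambda_d$. Then $Z=T^*\mathscr F\times_{\mathscr N}T^*\mathscr F$, where $\mathscr N$ is the nilpotent cone of $\mathfrak{sp}_{2d}$.

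For $1\le j\le 2d$ put $j':=2d+1-j$. Let $\bR:=\C[x_1,\dots,x_d]$ and $x_{j'}:=-x_j$. The Weyl group $W$ consists of the permutations of $[1,2d]$ which commute with $j\mapsto j'$, and it acts by $wx_j=x_{w(j)}$. We call an ordered partition $I=(I_1,\dots,I_N)$ of $[1,2d]$ \emph{symmetric} if $I_{i^*}=I_i'$ for all $i$. The $W$-orbits of such partitions are represented by the partitions $[\bv]$ into consecutive intervals of lengths $v_1,\dots,v_N$, for $\bv\in\Lambda_d$. Let $W_\bv$ be the stabilizer of $[\bv]$. We have
\[
\bP:=H_*^{G\times\C^*}(\mathscr F)=\bigoplus_{\bv\in\Lambda_d}\bP_\bv,\qquad \bP_\bv=\bR^{W_\bv}[\hbar].
\]
For $f=(f_\bv)\in\bP$ and $I=w[\bv]$, write $f(x_I):=wf_\bv$. If $j\in I_i$ with $i<N$, then $\tau_j^+I$ is obtained by moving $j$ to $I_{i+1}$ and $j'$ to $I_{(i+1)^*}$.

We grade $\bS_d$ so that the classes of the irreducible components of $Z$ have degree $0$ and $\deg x_j=\deg\hbar=1$. Convolution respects this grading. Let $\Xi_d$ be the set of $N\times N$ matrices $A$ over $\N$ with $a_{ij}=a_{i^*j^*}$ and $\sum a_{ij}=2d$. Let $W_A\subset W$ be the product of the symmetric groups $S_{a_{ij}}$, for $(i,j)<(n+1,n+1)$ in lexicographic order, with the Weyl group of type C and rank $a_{n+1,n+1}/2$. We need two standard facts, see \cite[Lemma 2.7 and \S2.5]{SY26} and \cite{CG97}. First, $\bS_d$ acts faithfully on $\bP$. Second, the decomposition of $Z$ into conormal bundles gives a filtration of the $\bR^W[\hbar]$-module $\bS_d$ with
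\begin{equation}\label{equ:grS}
\operatorname{gr}\bS_d\simeq\bigoplus_{A\in\Xi_d}\bR^{W_A}[\hbar]\qquad\text{as graded modules.}
\end{equation}
In particular $\bS_d$ is free over $\C[\hbar]$ and finite over $\bR^W[\hbar]$. We allow $d=0$, in which case $\bS_0=\bP=\C[\hbar]$.

\subsection{Twisted Yangian}
Let $(c_{ij})$ be the Cartan matrix of type $A_{2n}$, let $\tau i:=N-i$, and write $\{x,y\}=xy+yx$.

\begin{definition}[{\cite{LZ25}}]
The $\C[\hbar]$-algebra $\Y$ has generators $h_{i,r},b_{i,r}$ ($1\le i\le 2n$, $r\in\N$) and relations
\begin{align*}
&[h_{i,r},h_{j,s}]=0,\qquad h_{\tau i,0}=-h_{i,0},\qquad [h_{i,0},b_{j,r}]=(c_{ij}-c_{\tau i,j})b_{j,r},\\
&[h_{i,1},b_{j,r}]=(c_{ij}+c_{\tau i,j})b_{j,r+1}+\tfrac{c_{ij}-c_{\tau i,j}}2\hbar\{h_{i,0},b_{j,r}\},\\
&[h_{i,r+2},b_{j,s}]-[h_{i,r},b_{j,s+2}]=\tfrac{c_{ij}-c_{\tau i,j}}2\hbar\{h_{i,r+1},b_{j,s}\}\\
&\hspace{4.6cm}+\tfrac{c_{ij}+c_{\tau i,j}}2\hbar\{h_{i,r},b_{j,s+1}\}+\tfrac{c_{ij}c_{\tau i,j}}4\hbar^2[h_{i,r},b_{j,s}],\\
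&[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]=\tfrac{c_{ij}}2\hbar\{b_{i,r},b_{j,s}\}-2\delta_{\tau i,j}(-1)^rh_{j,r+s+1},\\
&[b_{i,r},b_{j,s}]=\delta_{\tau i,j}(-1)^rh_{j,r+s}\qquad(c_{ij}=0),\\
&\Sym_{k,l}[b_{i,k},[b_{i,l},b_{j,r}]]=0\qquad(c_{ij}=-1,\ j\neq\tau i),\\
&\Sym_{k,l}[b_{i,k},[b_{i,l},b_{\tau i,r}]]=\tfrac43\Sym_{k,l}(-1)^k\sum_{p=0}^{k+r}3^{-p}[b_{i,l+p},h_{\tau i,k+r-p}]\qquad(c_{i,\tau i}=-1).
\end{align*}
\end{definition}

The algebras $\Y$ and $\tY$ are graded by $\deg h_{i,r}=\deg b_{i,r}=r$, $\deg\hbar=1$ and $\deg p_k=k$. Set
\[
h_i(u):=1+\hbar\sum_{r\geq0}h_{i,r}u^{-r-1},\qquad \kappa_i:=\delta_{i,n}-\delta_{i,n+1},\qquad u_i:=u+\frac{n-i}2\hbar+\frac\hbar4,
\]
and $\varphi(x):=1+\hbar/x$. For a fixed $\bv$, let $D_i(u):=\prod_{j\in[\bv]_i}(u+x_j)$.

\begin{thm}[{\cite[Theorem 4.5, Propositions 3.1 and 3.2]{SY26}}]\label{thm:SY}
There is a homomorphism of graded $\C[\hbar]$-algebras $\Psi_d:\Y\to\bS_d$ for which the action on $\bP$ is given by
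\begin{align}
(h_i(u)f)(x_{[\bv]})&=\Big(1-\frac{\kappa_i\hbar}{4u}\Big)\frac{D_i(u_i+\hbar)D_{i+1}(u_i-\hbar)}{D_i(u_i)D_{i+1}(u_i)}\,f(x_{[\bv]}),\label{equ:H}\\
(b_{i,r}f)(x_{[\bv]})&=\sqrt{-1}\sum_{j\in[\bv]_i}\Big(-x_j-\frac{n-i}2\hbar-\frac\hbar4\Big)^r\prod_{k\in[\bv]_i\setminus\{j\}}\varphi(x_k-x_j)\,f(x_{\tau_j^+[\bv]}).\label{equ:B}
\end{align}
\end{thm}

For $d=0$ these formulas read $b_{i,r}\mapsto0$ and $h_{i,r}\mapsto-\frac14\kappa_i\delta_{r,0}$, and the relations are immediate. Recall that $\widetilde\Psi_d(p_k)=\sum_{j=1}^dx_j^k$; in particular $\widetilde\Psi_d(p_0)=d$.

\subsection{The classical limit}
Let $\V:=\C^N$ with basis $\be_1,\dots,\be_N$, and define $J\in\End\V$ by $J\be_i=\be_{i^*}$. Consider
\[
\A:=\{X\in\End(\V)[z]\mid X(-z)=JX(z)J\},\qquad \fa:=\{X\in\A\mid\tr X=0\}.
\]
The associative algebra $\A$ is graded by the degree in $z$, and we also regard it as a Lie algebra. It is spanned by the elements $E_{ij}^{(r)}:=E_{ij}z^r+E_{i^*j^*}(-z)^r$, and $\A=\fa\oplus\C[z^2]\cdot 1$. By \cite[\S2.3 and \S3.2]{LZ25}, there is an isomorphism $\Y/\hbar\Y\simeq U(\fa)$ given by
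\begin{equation}\label{equ:limit}
b_{i,r}\mapsto\sqrt{-1}\,E_{i,i+1}^{(r)},\qquad h_{i,r}\mapsto E_{ii}^{(r)}-E_{i+1,i+1}^{(r)}-\tfrac14\kappa_i\delta_{r,0}.
\end{equation}
To compare with \emph{loc.\ cit.}, take the Chevalley generators $f_i=\sqrt{-1}E_{i,i+1}$, $e_i=-\sqrt{-1}E_{i+1,i}$ and replace $z$ by $-z$. The constant in \eqref{equ:limit} is harmless: modulo $\hbar$, the generators $h_{n,0}$ and $h_{n+1,0}$ occur only in commutators and in the relation $h_{n+1,0}=-h_{n,0}$. Sending $p_k$ to the scalar matrix $z^k$, we get $\tY/\hbar\tY\simeq U(\A)$.

Let $\Gamma_d:=(\A^{\otimes d})^{S_d}$, and let $\rho_d:U(\A)\to\Gamma_d$ send $X\in\A$ to the sum of its copies in the $d$ factors.

\begin{prop}\label{prop:limit}
The map $\rho_d$ is surjective. There is an isomorphism of graded algebras $\bS_d/\hbar\bS_d\simeq\Gamma_d$ under which $\widetilde\Psi_d$ reduces to $\rho_d$.
\end{prop}

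\begin{proof}
The tensors $X^{\otimes d}$ span $\Gamma_d$. By Newton's identities, $X^{\otimes d}$ is a polynomial in $\rho_d(X),\dots,\rho_d(X^d)$, where the powers are taken in $\A$. Hence $\rho_d$ is surjective.

Let $W$ act on $\V^{\otimes d}$ as follows: $S_d$ permutes the factors, and the $j$-th sign change applies $J$ to the $j$-th factor. For a symmetric partition $I$, let $\be_I$ be the basis tensor whose $j$-th factor is $\be_i$ when $j\in I_i$. Then $w\be_I=\be_{wI}$, so $f\mapsto\sum_I\be_I\otimes f(x_I)$ identifies $\bP/\hbar\bP$ with $(\V^{\otimes d}\otimes\bR)^W$. Let $\Gamma_d$ act on $\V^{\otimes d}\otimes\bR$, with $z$ in the $j$-th factor acting as $-x_j$. This action is faithful and commutes with $W$. By Galois descent, the $W$-invariants span $\V^{\otimes d}\otimes\operatorname{Frac}\bR$ over $\operatorname{Frac}\bR$. Therefore $\Gamma_d$ acts faithfully on $\bP/\hbar\bP$. Explicitly,
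\[
\big(\rho_d(E_{ik}^{(r)})f\big)(x_I)=\sum_{j\in I_i}(-x_j)^rf(x_{I(j)}),
\]
where $I(j)$ is obtained from $I$ by moving $j$ to $I_k$ and $j'$ to $I_{k^*}$. Comparing with \eqref{equ:H}, \eqref{equ:B} and \eqref{equ:limit}, we see that $\tY$ acts on $\bP/\hbar\bP$ through $\rho_d$. Thus the image of $\tY$ in $\bS_d/\hbar\bS_d$ has $\Gamma_d$ as a graded quotient.

For fixed $(i,j)\le(n+1,n+1)$, the span of the $E_{ij}^{(r)}$ is isomorphic to $\C[z]$ as a graded space, except for $i=j=n+1$, where it is isomorphic to $\C[z^2]$. Since $\A$ is the direct sum of these spans, $\Gamma_d\simeq\bigoplus_{A\in\Xi_d}\bR^{W_A}$ as a graded space. By \eqref{equ:grS}, $\Gamma_d$ and $\bS_d/\hbar\bS_d$ have the same finite dimension in each degree. Hence the image of $\tY$ is all of $\bS_d/\hbar\bS_d$, and its map to $\Gamma_d$ is bijective.
\end{proof}

\subsection{The degree zero part}\label{subsec:zero}
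Let $\V^\pm$ be the eigenspaces of $J$, of dimensions $n+1$ and $n$. They have bases formed by $\be_i^\pm:=\be_i\pm\be_{i^*}$ for $i\le n$, together with $\be_{n+1}^+:=\be_{n+1}$. We call these vectors the \emph{eigenbasis}, and denote by $\epsilon_i^\pm$ the corresponding diagonal matrix units. The degree zero part of $\A$ is $\A_0=\End\V^+\times\End\V^-$. As $\deg\hbar=1$, the degree zero part of $\tY$ is $U(\A_0)$.

The element $b_{n+1,0}$ sends $\be_n^+$ to $2\sqrt{-1}\,\be_{n+1}^+$, and $b_{n,0}$ sends $\be_{n+1}^+$ to $\sqrt{-1}\,\be_n^+$. Both kill the other vectors of the eigenbasis. From this and \eqref{equ:limit} we get
\begin{equation}\label{equ:cartan}
\begin{gathered}
h_{n,0}+\tfrac14=\epsilon_n^++\epsilon_n^--2\epsilon_{n+1}^+,\qquad [b_{n,0},b_{n+1,0}]=2\epsilon_{n+1}^+-2\epsilon_n^+,\\
\tfrac n4+\textstyle\sum_{j=1}^nj\,h_{j,0}=p_0-N\epsilon_{n+1}^+.
\end{gathered}
\end{equation}
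Hence $K_d^+\equiv\epsilon_{n+1}^+$ and $K_d^-\equiv\epsilon_n^-$ modulo $p_0-d$.

A \emph{weight} $\lambda=(\lambda_i^\pm)$ is a tuple of joint eigenvalues of the $\epsilon_i^\pm$. Let $\Pi_d$ be the set of weights with entries in $\N$ and sum $d$. Put $\mathbf U_d:=U(\A_0)/(p_0-d,\Theta_d^+,\Theta_d^-)$.

\begin{lem}\label{lem:zero}
The algebra $\mathbf U_d$ is finite-dimensional. Its modules are the $\A_0$-modules which are sums of weight spaces with weights in $\Pi_d$. The finite-dimensional ones integrate to rational representations of $\A_0^\times=\GL(\V^+)\times\GL(\V^-)$. Moreover $\Psi_d(\Theta_d^\pm)=0$.
\end{lem}

\begin{proof}
Two-sided ideals of $U(\A_0)$ are stable under conjugation by $\A_0^\times$. Hence $\prod_{k=0}^d(\epsilon_i^\pm-k)=0$ in $\mathbf U_d$ for every $\epsilon_i^\pm$, which gives the description of the modules. The root vectors are then nilpotent in $\mathbf U_d$, so $\dim\mathbf U_d<\infty$ by the PBW theorem. A finite-dimensional weight module with integral weights is integrable. Finally, by Proposition \ref{prop:limit}, the degree zero part of $\bS_d$ is a subalgebra of $\End\V^{\otimes d}$, and the weights of $\V^{\otimes d}$ lie in $\Pi_d$.
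\end{proof}

For $\mu\in\Pi_d$, let $1_\mu\in\mathbf U_d$ be the projection onto the $\mu$-weight space. The elements $b_{n,0},b_{n+1,0}$ generate a copy of $\mathfrak{sl}_2$. Put $1_\mu^\circ:=0$ if $\mu_{n+1}^+<\mu_n^+$, and otherwise
\[
1_\mu^\circ:=\prod_{k=1}^{\mu_n^+}\Big(1+\frac{b_{n,0}b_{n+1,0}}{2k(k+1+\mu_{n+1}^+-\mu_n^+)}\Big)1_\mu.
\]
By the representation theory of $\mathfrak{sl}_2$, this is the projection onto the vectors of weight $\mu$ killed by $b_{n+1,0}$, along the other weight spaces and the other eigenspaces of $b_{n,0}b_{n+1,0}$.

\section{Polynomial representations of the twisted current algebra}\label{sec:current}

In this section we work at $\hbar=0$.

\subsection{Matrices with constant determinant}
For $X\in\A$ the determinant is even in $z$, and we write
\[
\det X(z)=\sum_{k\geq0}\delta_k(X)z^{2k}.
\]
Here $\delta_0=\det_+\det_-$, where $\det_\pm(X)$ is the determinant of $X(0)$ on $\V^\pm$. Fix $m\geq2$ and let $\A^{(m)}:=\A/z^{2m}\A$. Its group of units is $\mathcal G=\{\delta_0\neq0\}$. Let $\mathcal X\subset\A^{(m)}$ be the closed subscheme defined by $\delta_1=\dots=\delta_{m-1}=0$, and let $\mathcal H:=\mathcal X\cap\mathcal G$. Then $\mathcal H$ is a connected subgroup of $\mathcal G$. It is the semidirect product of $\A_0^\times$ and a unipotent group, and its Lie algebra is the image of $\fa\oplus\C p_0$.

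For ordinary matrices the analogue of $\mathcal X\cap\{\delta_0=0\}$ is a jet scheme of the determinantal hypersurface, which is irreducible by a theorem of Musta\c t\u a \cite{Mu01}. In our case it is reducible, and we argue directly.

\begin{lem}\label{lem:normal}
\begin{enumerate}
\item The scheme $\mathcal X$ is a normal complete intersection of codimension $m-1$, and $\mathcal H$ is dense in it.
\item Let $\pi:\mathcal H\to\GL(M)$ be a finite-dimensional rational representation with weights in $\Pi_d$. Then $\pi$ is the restriction of a polynomial map $\A^{(m)}\to\End M$ which is homogeneous of degree $d$.
\end{enumerate}
\end{lem}

\begin{proof}
Write matrices in the eigenbasis. Let $\mathcal X^\circ\subset\mathcal X$ be the open subscheme where $X(0)$ has corank at most one.

\emph{Step 1: the open part.} Choose a vector $\xi$ of the eigenbasis, and order the basis so that $\xi$ comes last. Let $\mathcal U_\xi\subset\A^{(m)}$ be the open set where the submatrix $X'$ obtained by deleting the last row and column is invertible. Block Gaussian elimination gives a unique factorization
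\[
X=L\cdot\diag\big(X',(\det X')^{-1}\big)\cdot\diag(1,\dots,1,c)\cdot L',\qquad c=\det X\in\C[z^2]/(z^{2m}),
\]
where $L,L'\in\A^{(m)}$ are block lower and upper unitriangular. Thus $L,X',L',c$ are coordinates on $\mathcal U_\xi$, and the $\delta_k$ are the coefficients of $c$. It follows that $\mathcal X\cap\mathcal U_\xi$ is smooth of codimension $m-1$. On it $c$ is a scalar, and $\mathcal H$ is the dense open subset $c\neq0$. The three factors other than $\diag(1,\dots,1,c)$ lie in $\mathcal H$. Since the weights of $M$ are non-negative, $\pi(\diag(1,\dots,1,c))$ is polynomial in $c$. So $\pi$ extends regularly to $\mathcal X\cap\mathcal U_\xi$.

The translates of these charts under $\A_0^\times\times\A_0^\times$ cover $\mathcal X^\circ$. Hence $\mathcal X^\circ$ is smooth of codimension $m-1$, $\mathcal H$ is dense in it, and $\pi$ extends to it.

\emph{Step 2: the complement has codimension at least $m+1$ in $\A^{(m)}$.} At a point of $\mathcal X\setminus\mathcal X^\circ$ we have $\det X=0$ in $\C[z]/(z^{2m})$. Let $k$ and $l$ be the coranks of $X(0)$ on $\V^+$ and $\V^-$, so that $k+l\geq2$. We assume $k\geq l$; the other case is symmetric. The elements of $\A_0$ with these coranks form one $\A_0^\times\times\A_0^\times$-orbit, of codimension $k^2+l^2$. This orbit contains a diagonal idempotent $\epsilon$. Consider the fiber
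\[
C:=\{Y\in\A^{(m)}_{>0}\mid\det(\epsilon+Y)=0\}.
\]
It is stable under the contracting $\C^*$-action which rescales $z$, so each of its irreducible components contains $0$. Therefore, for any linear subspace $\mathcal L\subset\A^{(m)}_{>0}$, the codimension of $C$ in $\A^{(m)}_{>0}$ is at least that of $C\cap\mathcal L$ in $\mathcal L$.

Pair the $l$ basis vectors of $\V^-\cap\ker\epsilon$ with $l$ basis vectors of $\V^+\cap\ker\epsilon$. Let $\mathcal L$ consist of the block diagonal matrices supported on $\ker\epsilon$, with a block $\left(\begin{smallmatrix}0&zf\\zg&0\end{smallmatrix}\right)$ for each pair and a block $(z^2f)$ for each of the $k-l$ unpaired vectors. The entries $f,g$ of the various blocks are independent polynomials in $z^2$. On $\mathcal L$, the determinant $\det(\epsilon+Y)$ is $\pm z^{2k}$ times the product of all these polynomials. It vanishes modulo $z^{2m}$ if and only if their orders of vanishing in $z^2$ add up to at least $m-k$. So $C\cap\mathcal L$ is a union of linear subspaces of codimension $\max(m-k,0)$. The stratum under consideration therefore has codimension at least
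\[
k^2+l^2+m-k\geq m+1.
\]

\emph{Step 3.} Every component of $\mathcal X$ has codimension at most $m-1$, so it meets $\mathcal X^\circ$ by Step 2. Hence $\mathcal X$ is a complete intersection which is smooth outside codimension two. It is normal by Serre's criterion, and $\mathcal H$ is dense. By normality $\pi$ extends from $\mathcal X^\circ$ to $\mathcal X$, and so it is the restriction of a polynomial map on $\A^{(m)}$. As $\pi(cX)=c^d\pi(X)$ for $c\in\C^*$, we may replace this map by its homogeneous component of degree $d$.
\end{proof}

\subsection{The traceless subalgebra}
A homogeneous polynomial map $F$ of degree $d$ on $\A^{(m)}$ has the form $F(X)=\langle F,X^{\otimes d}\rangle$ for a unique linear map $\langle F,-\rangle$ on symmetric tensors. In this way the direct sum of the graded duals $\Gamma_d^*$ is the polynomial ring $\C[\A]$ in the coefficients of $X$. The algebra $\Gamma_d$ agrees with its analogue for $\A^{(m)}$ in degrees less than $2m$.

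The group homomorphism $g\mapsto g^{\otimes d}$ has differential $\rho_d$. Hence $y\in U(\A)$, viewed as a distribution at the identity of $\mathcal G$, takes the value $\langle F,\rho_d(y)\rangle$ on $F$. In particular, if a rational representation $\pi$ of $\mathcal H$ or of $\mathcal G$ is the restriction of $F$, then
\begin{equation}\label{equ:diff}
\pi(y)=\langle F,\rho_d(y)\rangle
\end{equation}
for all $y$ in the corresponding enveloping algebra.

\begin{prop}\label{prop:traceless}
\begin{enumerate}
\item The kernel of $\rho_d|_{U(\fa)}$ is generated by $\Theta_d^+$ and $\Theta_d^-$.
\item The sequence $\delta_1,\delta_2,\dots$ is regular in $\C[\A]$. An element of $\Gamma_d^*$ annihilates $\rho_d(U(\fa))$ if and only if it lies in the ideal generated by this sequence.
\item No nonzero element of $U(\fa)$ is killed by all the $\rho_d$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Q:=U(\fa)/(\Theta_d^\pm)=U(\fa\oplus\C p_0)/(p_0-d,\Theta_d^\pm)$. By Lemma \ref{lem:zero} and the PBW theorem, the graded pieces of $Q$ are finite-dimensional. Let $y\in U(\fa)\cap\ker\rho_d$ be homogeneous of degree $k$, and choose $m\geq 2$ with $2m>k$. Consider the left module $M:=Q/Q_{>k}$. The action of $\A_0$ on it is integrable, $\fa_{>0}$ acts nilpotently, and $z^{2m}\fa$ acts by zero. So $M$ is a rational representation of $\mathcal H$ with weights in $\Pi_d$. By Lemma \ref{lem:normal}(2) and \eqref{equ:diff}, $y$ kills $M$. Applying it to $1\in M$ gives $y=0$ in $Q$. The opposite inclusion is in Lemma \ref{lem:zero}.

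(2) Regularity follows from Lemma \ref{lem:normal}(1). Let $F\in\Gamma_d^*$ and take $m$ large. Since $\mathcal H$ is connected and $\rho_d(p_0)$ is a scalar, $F$ annihilates $\rho_d(U(\fa))$ if and only if it vanishes on $\mathcal H$. Since $\mathcal X$ is reduced and $\mathcal H$ is dense, this means that $F\in(\delta_1,\dots,\delta_{m-1})$.

(3) Such an element is a distribution on the closed subgroup $\{\det X=1\}$ of $\A^{(m)}$ which kills all polynomial functions. So it is zero in $U(\fa/z^{2m}\fa)$ for all $m$.
\end{proof}

\subsection{The full current algebra}
Let $\zeta:=E_{nn}^{(1)}\in\A$. It sends $\be_n^\pm$ to $z\be_n^\mp$ and kills the other vectors of the eigenbasis. Its $k$-th power in $\A$ is $E_{nn}^{(k)}$ for $k\geq1$. Define $\bar\sfc_k\in U(\A)$ by
\[
\bar\sfc(u)=\sum_{k\geq0}\bar\sfc_ku^{-k}:=\exp\Big(-\sum_{k\geq1}E_{nn}^{(k)}\frac{u^{-k}}k\Big).
\]
In a rational representation $\pi$ of $\mathcal G$, this series acts as $\pi(1-u^{-1}\zeta)$. For $\lambda,\mu\in\Pi_d$, put
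\begin{equation}\label{equ:vr}
v(\mu):=\mu_n^++\mu_n^-,\qquad r(\lambda,\mu):=|\lambda_n^+-\mu_n^-|.
\end{equation}

\begin{prop}\label{prop:full}
Let $Q$ be the quotient of $U(\A)/(p_0-d,\Theta_d^\pm)$ by the relations
\begin{equation}\label{equ:classrel}
1_\lambda\,\bar\sfc_k\,1_\mu^\circ=0\qquad\big(\lambda,\mu\in\Pi_d,\ \ k>v(\mu)-r(\lambda,\mu)\big).
\end{equation}
Then $\ker\rho_d$ maps to zero in $Q$.
\end{prop}

\begin{proof}
As in the previous proof, each truncation $M$ of $Q$ by degree is a finite-dimensional rational representation $\pi$ of $\mathcal G$, for $m$ large, with weights in $\Pi_d$. By \eqref{equ:diff}, it suffices to show that $\pi$ is polynomial on $\A^{(m)}$; it is then homogeneous of degree $d$.

The vectors $\xi\in M$ for which $X\mapsto\pi(X)\xi$ is polynomial form a $\mathcal G$-submodule. Let $\mathcal B\subset\A_0^\times$ be a Borel subgroup of upper triangular matrices, for orderings of the eigenbases of $\V^\pm$ in which $\be_n^\pm$ come last. As $M$ is completely reducible over $\A_0^\times$, it is enough to treat an eigenvector $\xi$ of $\mathcal B$. Let $\mu$ be its weight and $v:=v(\mu)$. Since $b_{n+1,0}$ is strictly upper triangular, $\xi=1_\mu^\circ\xi$.

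\emph{Step 1: a two-dimensional family.} Let $\sft(a,b)$ be the diagonal matrix with entries $a$ at $\be_n^+$, $b$ at $\be_n^-$, and $1$ elsewhere. Put $X_{a,b}:=\sft(a,b)-\zeta$. We claim that the Laurent polynomial $\pi(X_{a,b})\xi$ is a polynomial in $a,b$. Indeed,
\[
X_{\alpha^2,\beta^2}=\sft(\alpha,\beta)\big(1-(\alpha\beta)^{-1}\zeta\big)\sft(\alpha,\beta),
\]
and therefore
\[
1_\lambda\pi(X_{\alpha^2,\beta^2})\xi=\sum_k\alpha^{\lambda_n^++\mu_n^+-k}\beta^{\lambda_n^-+\mu_n^--k}\,1_\lambda\bar\sfc_k\xi .
\]
This vanishes unless $\lambda_n^++\lambda_n^-=v$, because $\bar\sfc_k$ commutes with $\epsilon_n^++\epsilon_n^-$. In that case the two exponents are $v-k\pm(\lambda_n^+-\mu_n^-)$. By \eqref{equ:classrel} they are non-negative in every nonzero term, which proves the claim.

\emph{Step 2: the set $\mathcal G X_{1,0}\mathcal B$ is dense in the irreducible hypersurface $\Delta_-:=\{\det_-=0\}$.} Write $X=X_0+X_1z+\cdots\in\Delta_-$. Suppose that $\det_+(X)\neq0$, that $\delta_1(X)\neq0$, and that $\ker X_0$ is a line $\C w^-\subset\V^-$. As $X_1w^-\in\V^+$, there is a unique $w^+\in\V^+$ with $X_0w^+=-X_1w^-$. Suppose also that the coordinate of $w^\pm$ along $\be_n^\pm$ is nonzero, for both signs. These conditions define an open subset of $\Delta_-$. It contains $X_{1,0}$, for which $w^\pm=\be_n^\pm$, so it is dense.

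Take $X$ in this subset, lift it to $\A$, and choose $B\in\mathcal B$ with $B\be_n^\pm=w^\pm$. Then
\[
XB\be_n^-\equiv0\pmod z,\qquad XB(\be_n^-+z\be_n^+)\equiv0\pmod{z^2}.
\]
On the other hand, $X_{1,0}^{-1}$ sends $\be_n^+$ to $-z^{-1}\be_n^-$, sends $\be_n^-$ to $-z^{-2}(\be_n^-+z\be_n^+)$, and fixes the other basis vectors. Hence $g:=XBX_{1,0}^{-1}$ has polynomial entries, so it lies in $\A$. Its determinant at $z=0$ is $-\delta_1(X)\det B\neq0$. Thus $X=gX_{1,0}B^{-1}$ with $g\in\mathcal G$.

\emph{Step 3.} Write $\pi(X)\xi=F(X)/(\det_+(X)^i\det_-(X)^j)$ with $F$ polynomial and $i,j\geq0$ minimal. Suppose $j>0$. By Step 2 there are $g\in\mathcal G$ and $B\in\mathcal B$ with $F(gX_{1,0}B)\neq0$. Along the curve $b\mapsto gX_{1,b}B$, the function $\det_+$ is a nonzero constant and $\det_-$ is a nonzero multiple of $b$. So $\pi(gX_{1,b}B)\xi$ has a pole at $b=0$. But it is a constant multiple of $\pi(g)\pi(X_{1,b})\xi$, which is polynomial by Step 1. Hence $j=0$. Steps 2 and 3 are symmetric in the two signs, with $X_{0,1}$ in place of $X_{1,0}$, so $i=0$ as well.
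\end{proof}

\section{Main results}\label{sec:main}

We pass from $\hbar=0$ to $\C[\hbar]$ by the following form of Nakayama's lemma.

\begin{lem}\label{lem:lift}
Let $\psi:M\to M'$ be a homomorphism of $\N$-graded $\C[\hbar]$-modules, with $M'$ free. If $\psi$ is surjective modulo $\hbar$, then it is surjective. If $\psi$ is injective modulo $\hbar$, then it is injective and its cokernel is free.
\end{lem}

\begin{proof}
The first claim follows by induction on the degree. Assume that $\psi$ is injective modulo $\hbar$. If $\psi(y)=\hbar y'$, then $y=\hbar y_1$ for some $y_1$, and $\psi(y_1)=y'$. Taking $y'=0$ gives injectivity, by induction on the degree. For general $y'$ this shows that the cokernel has no $\hbar$-torsion. Being $\N$-graded, it is free.
\end{proof}

\subsection{The kernel}

\begin{thm}\label{thm:kernel}
The kernel of $\Psi_d$ is generated by $\Theta_d^+$ and $\Theta_d^-$, and its cokernel is a free $\C[\hbar]$-module. Moreover $\bigcap_d\ker\Psi_d=0$.
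\end{thm}

\begin{proof}
By Lemma \ref{lem:zero}, $\Psi_d$ induces a map $\Y/(\Theta_d^\pm)\to\bS_d$. It is injective modulo $\hbar$ by Propositions \ref{prop:limit} and \ref{prop:traceless}(1), so Lemma \ref{lem:lift} applies. A homogeneous element of $\bigcap_d\ker\Psi_d$ is divisible by $\hbar$, by Proposition \ref{prop:traceless}(3). The quotient lies in the same intersection, because the $\bS_d$ are free. We conclude by induction on the degree.
\end{proof}

Since the cokernel is free, the kernel of the specialization of $\Psi_d$ at any $\hbar=t\in\C$ is also generated by $\Theta_d^\pm$.

\subsection{The presentation}
We first lift the Chern classes of the tautological bundles to $\tY$. Define series $\ell_k(u)$ in $u^{-1}$, with coefficients in $\C[\hbar]$ and leading term $u^{-k-1}$, by
\[
\frac1\hbar\log\frac{u+\hbar-z}{u-z}=\sum_{k\geq0}\ell_k(u)z^k.
\]
Set $p_k:=0$ for odd $k$. Consider the following linear equations for unknowns $p_{i,k}$, where $1\le i\le N$ and $k\geq0$:
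\begin{equation}\label{equ:system}
\begin{gathered}
\sum_{k\geq0}\big(p_{i,k}\,\ell_k(u_i)-p_{i+1,k}\,\ell_k(u_i-\hbar)\big)=\frac1\hbar\log\frac{h_i(u)}{1-\kappa_i\hbar/4u}\qquad(1\le i\le2n),\\
p_{1,k}+\dots+p_{N,k}=2p_k\qquad(k\geq0).
\end{gathered}
\end{equation}
Here $\hbar^{-1}\log(1+\hbar y)$ stands for $\sum_{l\geq1}(-\hbar)^{l-1}y^l/l$. The coefficient of $u^{-k-1}$ in the first line expresses $p_{i,k}-p_{i+1,k}$ in terms of the $h_{i,r}$ and of unknowns with second index less than $k$. So the system has a unique solution. Each $p_{i,k}$ is a homogeneous element of degree $k$ in the commutative subalgebra of $\tY$ generated by $\hbar$, the $h_{i,r}$ and the $p_l$.

By uniqueness and \eqref{equ:limit}, $p_{i,k}\equiv E_{ii}^{(k)}$ modulo $\hbar$. By uniqueness and \eqref{equ:H}, $p_{i,k}$ acts on $\bP_\bv$ as multiplication by $\sum_{j\in[\bv]_i}(-x_j)^k$. Hence the series
\[
\sfc(u):=\exp\Big(-\sum_{k\geq1}p_{n,k}\frac{u^{-k}}k\Big)
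\]
reduces to $\bar\sfc(u)$ modulo $\hbar$, and acts on $\bP_\bv$ as $u^{-v_n}D_n(u)$. This is the Chern polynomial of the tautological bundle with fiber $V_n/V_{n-1}$.

For $\lambda,\mu\in\Pi_d$, let $v=v(\mu)$ and $r=r(\lambda,\mu)$ be as in \eqref{equ:vr}. Define a Laurent series in $u^{-1}$ with coefficients in $\tY/(p_0-d,\Theta_d^\pm)$ by
\begin{equation}\label{equ:relation}
R_{\lambda\mu}(u):=\frac{u^v}{\prod_{l=0}^{r-1}\big(u+(l-\frac12)\hbar\big)}\;1_\lambda\,\sfc(u)\,1_\mu^\circ .
\end{equation}

\begin{prop}\label{prop:check}
The image of $R_{\lambda\mu}(u)$ in $\bS_d((u^{-1}))$ is a polynomial in $u$.
\end{prop}

This is proved in Section \ref{sec:relations}.

\begin{thm}\label{thm:presentation}
For all $n\geq1$ and $d\geq0$, the map $\widetilde\Psi_d$ identifies $\bS_d$ with the quotient of $\tY$ by the relations
\[
p_0=d,\qquad\Theta_d^+=\Theta_d^-=0,\qquad R_{\lambda\mu}(u)\text{ is a polynomial in }u\quad(\lambda,\mu\in\Pi_d).
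\]
\end{thm}

\begin{proof}
The relations are homogeneous, and they hold in $\bS_d$ by Lemma \ref{lem:zero} and Proposition \ref{prop:check}. So the quotient maps to $\bS_d$. Modulo $\hbar$, the series $R_{\lambda\mu}(u)$ becomes $u^{v-r}1_\lambda\bar\sfc(u)1_\mu^\circ$, and the last family of relations becomes \eqref{equ:classrel}. By Propositions \ref{prop:limit} and \ref{prop:full}, the map is bijective modulo $\hbar$. It is therefore bijective by Lemma \ref{lem:lift}.
\end{proof}

\begin{cor}\label{cor:surj}
For every semisimple $(s,t)\in\mathfrak{sp}_{2d}\times\C$, including those with $t=0$, the specialization of $\Psi_d$ at $(s,t)$ is surjective.
\end{cor}

\begin{proof}
The images of the $p_k$ specialize to scalars.
\end{proof}

\begin{rem}\label{rem:necessary}
It is not enough to require, in place of the last family of relations, that the Chern classes of each bundle $V_i/V_{i-1}$ vanish above its rank. Take $\hbar=0$, $d=N+1$ and $c\in\C^*$, and consider the character $X\mapsto\tr X(c)+\tr(JX(0))$ of the Lie algebra $\A$. Its weight $\mu$ has $\mu_i^+=2$ and $\mu_i^-=0$, so $\mu\in\Pi_d$ and all the ranks are at least $2$. Each of the $N$ Chern polynomials acts by $1-c^2u^{-2}$. But $v(\mu)=r(\mu,\mu)=2$, so $R_{\mu\mu}(u)$ acts by $1-c^2u^{-2}$, which is not a polynomial.
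\end{rem}

\subsection{The image}
The following homomorphism is a one-parameter family of transfer maps, in the spirit of \cite{Lu00,FLLLW20}.

\begin{lem}\label{lem:transfer}
For $d\geq N$ there is a unique $\C[\hbar]$-algebra homomorphism $\Upsilon_d:\bS_d\to\bS_{d-N}[\eta]$ such that $\Upsilon_d\circ\Psi_d=\Psi_{d-N}$ and
\[
\Upsilon_d\big(\widetilde\Psi_d(p_k)\big)=\widetilde\Psi_{d-N}(p_k)+\sum_{j=-n}^n(\eta+j\hbar)^k\qquad(k\text{ even}).
\]
It is graded, with $\deg\eta=1$. It sends $1_\lambda$ to $0$ if $\lambda$ has a zero entry.
\end{lem}

\begin{proof}
Let $\gamma:\tY\to\tY[\eta]$ fix $\Y$ and send $p_k$ to $p_k+\sum_{j=-n}^n(\eta+j\hbar)^k$ for even $k$. We check that $\widetilde\Psi_{d-N}\circ\gamma$ respects the relations of Theorem \ref{thm:presentation}. We have $\gamma(p_0)=p_0+N$ and $\gamma(\epsilon_i^\pm)=\epsilon_i^\pm+1$, so the relations $p_0=d$ and $\Theta_d^\pm=0$ are respected. Let $\mathbf 1$ be the weight with all entries $1$. Then $1_\lambda$ and $1_\lambda^\circ$ are sent to $1_{\lambda-\mathbf1}$ and $1^\circ_{\lambda-\mathbf1}$, which are understood to be $0$ if $\lambda$ has a zero entry.

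Put $F_i(u):=(u+(i-n-1)\hbar)^2-\eta^2$. Since $F_{i+1}(u)=F_i(u+\hbar)$, we have
\[
\frac{F_i(u+\hbar)F_{i+1}(u-\hbar)}{F_i(u)F_{i+1}(u)}=1.
\]
So the first line of \eqref{equ:system} remains true if we add to each $p_{i,k}$ the sum of the $k$-th powers of the roots $(n+1-i)\hbar\pm\eta$ of $F_i$. The total added to the second line is $2(\gamma(p_k)-p_k)$. By uniqueness, this modified solution is $\gamma(p_{i,k})$. Consequently $\gamma(\sfc(u))=u^{-2}F_n(u)\sfc(u)$. Subtracting $\mathbf1$ from $\lambda$ and $\mu$ lowers $v$ by $2$ and does not change $r$. Thus $R_{\lambda\mu}(u)$ is sent to $0$ or to $F_n(u)R_{\lambda-\mathbf1,\mu-\mathbf1}(u)$, which is a polynomial over $\bS_{d-N}[\eta]$.
\end{proof}

\begin{thm}\label{thm:image}
If $d\le2n$, then $\Psi_d$ is surjective. If $d>2n$, then
\[
\im\Psi_d=\Upsilon_d^{-1}(\bS_{d-N}),
\]
and neither $\Psi_d$ nor any of its specializations at $\hbar=t$ is surjective. The graded dimensions of the images are given by
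\[
\sum_{d\geq0}\dim_q(\im\Psi_d)\,T^d=\frac1{1-q}\prod_{k\geq0}\frac{1-T^Nq^{2k+2}}{(1-Tq^{2k})^{2n^2+2n+1}(1-Tq^{2k+1})^{2n^2+2n}}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:kernel}, $\im\Psi_d$ is a free $\C[\hbar]$-module whose reduction modulo $\hbar$ is $\rho_d(U(\fa))$. By Proposition \ref{prop:traceless}(2), the direct sum of the graded duals of these reductions is the complete intersection $\C[\A]/(\delta_1,\delta_2,\dots)$. The polynomial $\delta_k$ has degree $N$ in $X$ and degree $2k$ for the grading by $z$. The homogeneous components of $\A$ have dimension $(n+1)^2+n^2$ in even degrees and $2n(n+1)$ in odd degrees. This gives the formula. For $d<N$ the ideal $(\delta_1,\delta_2,\dots)$ meets $\Gamma_d^*$ trivially, so $\Psi_d$ is surjective by Lemma \ref{lem:lift}.

Now let $d\geq N$. Evaluation at $z=\eta$ makes $\Gamma_N$ act on $\bigwedge^N\V\otimes\C[\eta]$, which gives a homomorphism $\Gamma_N\to\C[\eta]$. The composite
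\[
\Gamma_d\subset\Gamma_{d-N}\otimes\Gamma_N\longrightarrow\Gamma_{d-N}[\eta]
\]
sends $\rho_d(X)$ to $\rho_{d-N}(X)+\tr X(\eta)$. It is therefore the reduction $\overline\Upsilon_d$ of $\Upsilon_d$ modulo $\hbar$. It sends $X^{\otimes d}$ to $\det X(\eta)\,X^{\otimes(d-N)}$, so that
\[
\langle F,\overline\Upsilon_d(\bar y)\rangle=\sum_{k\geq0}\langle\delta_kF,\bar y\rangle\,\eta^{2k}\qquad(F\in\Gamma_{d-N}^*,\ \bar y\in\Gamma_d).
\]
By Proposition \ref{prop:traceless}(2), $\overline\Upsilon_d(\bar y)$ is independent of $\eta$ if and only if $\bar y\in\rho_d(U(\fa))$.

The inclusion $\im\Psi_d\subset\Upsilon_d^{-1}(\bS_{d-N})$ is clear. Conversely, let $y\in\Upsilon_d^{-1}(\bS_{d-N})$ be homogeneous. By the above, $y=\Psi_d(y_0)+\hbar y_1$ with $y_0,y_1$ homogeneous. Then $\hbar\Upsilon_d(y_1)$ is independent of $\eta$, and hence so is $\Upsilon_d(y_1)$. By induction on the degree, $y\in\im\Psi_d$.

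Finally, $\widetilde\Psi_d(p_2)\notin\im\Psi_d$, since its image under $\Upsilon_d$ has the term $N\eta^2$. The cokernel of $\Psi_d$ is thus a nonzero free module, and it stays nonzero at every $\hbar=t$.
\end{proof}

\section{Representations of the twisted Yangian}\label{sec:rep}

Fix $t\in\C$, and let $\Y_t$ and $\bS_{d,t}$ be the specializations at $\hbar=t$. We say that a $\Y_t$-module has \emph{level $d$} if it is killed by $\Theta_d^\pm$. By Lemma \ref{lem:zero}, this means that, with $p_0$ acting as $d$, it is a sum of weight spaces with weights in $\Pi_d$. The levels of a nonzero module are all congruent modulo $N$, and level $d$ implies level $d+N$.

By Theorem \ref{thm:kernel}, the modules of level $d$ are the modules over the image of $\Y_t$ in $\bS_{d,t}$. In particular, for $d\le2n$ they are exactly the $\bS_{d,t}$-modules; compare \cite{Dr86,CGM14}. For simple modules no bound on $d$ is needed.

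\begin{thm}\label{thm:simple}
\begin{enumerate}
\item A $\Y_t$-module is the pullback of a simple $\bS_{d,t}$-module if and only if it is simple of level $d$. If $d$ is its least level, then the $\bS_{d,t}$-module structure is unique.
\item A finite-dimensional simple $\Y_t$-module has some level if and only if $h_{n,0}$ has an eigenvalue in $\Z-\frac14$ on it.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The algebra $\bS_{d,t}$ is finite over its central subalgebra $\bR^W$. So a simple module is finite-dimensional and factors through the specialization at some $(s,t)$. Its pullback is simple by Corollary \ref{cor:surj}, and has level $d$.

Conversely, let $L$ be simple of level $d$. We argue by induction on $d$. If $d$ is not the least level, then $L$ is an $\bS_{d-N,t}$-module, and we pull it back along $\Upsilon_d$ at any value of $\eta$. If $d$ is the least level, then some weight of $L$ has a zero entry. Let $\mathcal J$ be the ideal of $\bS_{d,t}$ generated by the $1_\lambda$ for which $\lambda$ has a zero entry. By Lemma \ref{lem:transfer} and Theorem \ref{thm:image}, $\mathcal J$ is contained in the image of $\Y_t$. It acts nontrivially on $L$. Hence $\mathcal JL=L$, and no nonzero vector of $L$ is killed by $\mathcal J$. Any extension of the action to $y\in\bS_{d,t}$ must be given by
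\[
y\cdot\sum_i j_i\xi_i=\sum_i(yj_i)\xi_i\qquad(j_i\in\mathcal J,\ \xi_i\in L).
\]
This formula is well defined: if $\sum j_i\xi_i=0$, then any $j\in\mathcal J$ sends the right side to $(jy)\sum j_i\xi_i=0$. It gives the required module structure.

(2) The condition is necessary by \eqref{equ:cartan}. For the converse, let $\mathfrak h$ be the diagonal Cartan subalgebra of $\fa_0$. Each graded piece of $\Y$ has a finite filtration by powers of $\hbar$, whose layers are quotients of graded pieces of $U(\fa)$. So $\Y$ is a sum of generalized weight spaces for $\operatorname{ad}\mathfrak h$, with weights in the root lattice of $\mathfrak{sl}_N$. These are honest weight spaces, since $\Y$ embeds into $\prod_d\bS_d$ by Theorem \ref{thm:kernel}, and $\operatorname{ad}\mathfrak h$ is diagonalizable on each $\bS_d$.

Let $L$ be simple and finite-dimensional, and let $\xi\in L$ be an $\mathfrak h$-eigenvector on which $h_{n,0}+\frac14$ acts by an integer. The coroots $\epsilon_i^+-\epsilon_j^+$ and $\epsilon_i^--\epsilon_j^-$ act on $\xi$ by integers. By \eqref{equ:cartan}, so does $\epsilon_n^--\epsilon_{n+1}^+$. Thus the weight of $\xi$ is an integral weight of $\mathfrak{sl}_N$, and $L=\Y_t\xi$ is a sum of finitely many weight spaces whose weights lie in one coset of the root lattice. If $p_0$ acts by a large $d$ in the appropriate class modulo $N$, all these weights lie in $\Pi_d$.
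\end{proof}

\begin{rem}
For $t\neq0$, Su and Yang obtain simple $\Y_t$-modules $L_\phi$ from the decomposition theorem, together with a formula for their multiplicities in standard modules \cite[\S5.2]{SY26}. For fixed $d$ and $s$, the nonzero $L_\phi$ exhaust the simple modules of the specialized convolution algebra \cite[Theorem 8.6.12]{CG97}. By Theorem \ref{thm:simple}, as $d$ and $s$ vary, they are precisely the finite-dimensional simple $\Y_t$-modules on which $h_{n,0}$ has an eigenvalue in $\Z-\frac14$.
\end{rem}

\section{Checking relations}\label{sec:relations}

It remains to prove Proposition \ref{prop:check}. The case $d=0$ is trivial. For $d\geq1$ we compute in the faithful module $\bP$.

\subsection{Hecke operators}
The positive roots of $W$ are the $x_j-x_k$ with $1\le j<k\le2d$. The simple roots are $\alpha_j=x_j-x_{j+1}$ for $j<d$ and $\alpha_d=2x_d$, with reflections $s_j$. The operators
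\[
T_j:=s_j+\frac\hbar{\alpha_j}(1-s_j)=s_j\circ\varphi(\alpha_j)+\frac\hbar{\alpha_j}
\]
define a $\C[\hbar]$-linear action $w\mapsto T_w$ of $W$ on $\bR[\hbar]$. It comes from the module over Lusztig's graded Hecke algebra \cite{Lu89} induced from the trivial representation of $W$. A polynomial is fixed by $T_j$ if and only if it is fixed by $s_j$, and $T_j$ commutes with multiplication by such polynomials. Moreover
\begin{equation}\label{equ:hecke}
x_j=T_jx_{j+1}T_j+\hbar T_j\quad(j<d),\qquad\{x_d,T_d\}=\hbar.
\end{equation}

We use a standard identity going back to Macdonald \cite{Ma72}. Let $W'\subset W''$ be standard parabolic subgroups, with sets of positive roots $R'\subset R''$. If $f$ is $W'$-invariant, then
\begin{equation}\label{equ:macdonald}
\sum_{w\in W''/W'}T_wf=\sum_{w\in W''/W'}w\Big(f\prod_{\alpha\in R''\setminus R'}\varphi(\alpha)\Big).
\end{equation}
Indeed, the operator $\sum_{w\in W''}T_w$ takes values in the $W''$-invariants, so it equals $\sum_{w\in W''}w\circ c$ for a rational function $c$. The coefficient of the longest element shows that $c=\prod_{\alpha\in R''}\varphi(\alpha)$. The same formula for $W'$, applied to $1$, gives $\sum_{w\in W'}w\prod_{\alpha\in R'}\varphi(\alpha)=|W'|$. Since $R''\setminus R'$ is $W'$-stable, \eqref{equ:macdonald} follows.

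\begin{lem}\label{lem:tensor}
The map sending $f\in\bP_\bv$ to $\sum_{w\in W/W_\bv}\be_{w[\bv]}\otimes T_wf$ identifies $\bP$ with the invariants of the operators $w\otimes T_w$ on $\V^{\otimes d}\otimes\bR[\hbar]$. Under this identification, $U(\A_0)\subset\tY$ acts through its natural action on $\V^{\otimes d}$.
\end{lem}

\begin{proof}
The inverse map takes the coefficients of the tensors $\be_{[\bv]}$. It suffices to check the second statement on $p_0$, $h_{i,0}$ and $b_{i,0}$, and the first two are clear. After $E_{i,i+1}^{(0)}$ is applied to the tensor attached to $f\in\bP$, the coefficient of $\be_{[\bv]}$ is the sum of the former coefficients of $\be_{\tau_j^+[\bv]}$ for $j\in[\bv]_i$. If $[\bv]_i$ is empty, this is zero, in agreement with \eqref{equ:B}. Otherwise let $j_0:=\max[\bv]_i$. Then $\tau_{j_0}^+[\bv]=[\bv']$ for some $\bv'\in\Lambda_d$. The group $W_\bv$ is transitive on $[\bv]_i$, and the stabilizer of $j_0$ is $W_\bv\cap W_{\bv'}$. So the sum equals
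\begin{equation}\label{equ:bT}
\sum_{w\in W_\bv/(W_\bv\cap W_{\bv'})}T_wf_{\bv'}.
\end{equation}
The positive roots of $W_\bv$ which are not roots of $W_\bv\cap W_{\bv'}$ are the $x_k-x_{j_0}$ with $k\in[\bv]_i\setminus\{j_0\}$. By \eqref{equ:macdonald} and \eqref{equ:B}, $\sqrt{-1}$ times \eqref{equ:bT} is $(b_{i,0}f)(x_{[\bv]})$.
\end{proof}

For $1\le j<k\le d$, let $T_{jk}$ be the operator attached to the transposition of $x_j$ and $x_k$. Let $\sigma_j$ be the operator attached to the $j$-th sign change, and put $\varpi_j^\pm:=(1\pm\sigma_j)/2$. Since $\sigma_k$ is a word in $T_k,\dots,T_d$, it commutes with $x_j$ for $j<k$. From \eqref{equ:hecke} and $\sigma_j=T_j\sigma_{j+1}T_j$ we obtain, by descending induction on $j$,
\[
\{x_j,\sigma_j\}=\hbar+\hbar\sum_{j<k\le d}T_{jk}(\sigma_j+\sigma_k).
\]
Multiplying by $\varpi_j^\pm$ on both sides gives
\begin{equation}\label{equ:key}
\varpi_j^\pm x_j\varpi_j^\pm=\hbar\Big(\pm\frac12+\sum_{j<k\le d}T_{jk}\varpi_k^\pm\Big)\varpi_j^\pm .
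\end{equation}

\subsection{The divisibility relations}

\begin{proof}[Proof of Proposition \ref{prop:check}]
Let $f\in1_\mu^\circ\bP$. Then $f\in\bP_\bv$, where $v_i=\mu_i^++\mu_i^-$ for $i\le n$, and $b_{n+1,0}f=0$. Write $v=v_n$ and $[\bv]_n=[a-v+1,a]$, where $a\le d$. The series $u^v\sfc(u)$ acts on $\bP_\bv$ as the polynomial $D(u):=\prod_{j\in[\bv]_n}(u+x_j)$. We must show that $1_\lambda D(u)f$ is divisible by
\[
q_r(u):=\prod_{l=0}^{r-1}\big(u+(l-\tfrac12)\hbar\big),\qquad r=|\lambda_n^+-\mu_n^-|.
\]
It is zero unless $\lambda_n^++\lambda_n^-=v$, so we assume this equality. We may also assume $r>0$, so that $v>0$.

We record three properties of $f$. First, $f$ is fixed by $T_w$ for $w\in W_\bv$; in particular $\sigma_kf=f$ for $a<k\le d$. Second, since $\epsilon_n^\pm=\frac12(E_{nn}^{(0)}\pm E_{n,n+2}^{(0)})$, Lemma \ref{lem:tensor} shows that $\epsilon_n^\pm$ acts on $\bP_\bv$ as $\sum_{j\in[\bv]_n}\varpi_j^\pm$. Third, \eqref{equ:bT} for $i=n+1$ is a sum over the cosets of the group of signed permutations of $[a,d]$ modulo that of $[a+1,d]$. Thus
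\[
0=b_{n+1,0}f=2\sqrt{-1}\Big(1+\sum_{a<k\le d}T_{ak}\Big)\varpi_a^+f.
\]
By the symmetry of $f$ in the indices $[\bv]_n$, this gives
\begin{equation}\label{equ:highest}
\sum_{a<k\le d}T_{jk}\varpi_j^+f=-\varpi_j^+f\qquad(j\in[\bv]_n).
\end{equation}

For $S\subset[\bv]_n$ put $\varpi_S:=\prod_{j\in S}\varpi_j^+\prod_{j\in[\bv]_n\setminus S}\varpi_j^-$. By the second property,
\[
1_\lambda D(u)f=1_\lambda\sum_{|S'|=\lambda_n^+,\ |S|=\mu_n^+}\varpi_{S'}D(u)\varpi_Sf .
\]
So it is enough to show that each $\varpi_{S'}D(u)\varpi_Sf$ is divisible by $q_r(u)$ in $\bR[\hbar][u]$.

Let $\varepsilon$ be the sign of $\lambda_n^+-\mu_n^-$. If $\varepsilon=+$, then $|S\cap S'|\geq\lambda_n^++\mu_n^+-v=r$. If $\varepsilon=-$, then the complements of $S$ and $S'$ have at least $\lambda_n^-+\mu_n^--v=r$ common elements. In both cases there is a set $C$ of $r$ indices such that $\varpi_j^\varepsilon$ is a factor of both $\varpi_S$ and $\varpi_{S'}$ for all $j\in C$. For a permutation $w$ of $[\bv]_n$, the operator $T_w$ fixes $f$ and commutes with $D(u)$. We may therefore assume that $C=[a-r+1,a]$.

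Put $g:=\varpi_Sf$. We claim that
\begin{equation}\label{equ:eigen}
\varpi_j^\varepsilon(u+x_j)g=\big(u+(a-j-\tfrac12)\hbar\big)g\qquad(j\in C).
\end{equation}
Apply \eqref{equ:key} to $g=\varpi_j^\varepsilon g$. For $j<k\le a$ we have $\varpi_k^\varepsilon g=g$ and $T_{jk}g=g$, so these terms contribute $(a-j)\hbar g$. For $k>a$ we have $\varpi_k^+g=g$ and $\varpi_k^-g=0$. If $\varepsilon=-$, the terms with $k>a$ vanish, and the constant term is $-\hbar/2$. If $\varepsilon=+$, the terms with $k>a$ contribute $-\hbar g$ by \eqref{equ:highest}, because $T_{jk}$ commutes with the factors of $\varpi_S$ other than $\varpi_j^+$; and the constant term is $\hbar/2$. This proves \eqref{equ:eigen} in both cases.

Finally, $\varpi_k^\varepsilon$ commutes with $x_j$ for $j<k$. Hence
\[
\varpi_{S'}D(u)g=\varpi_{S'}\prod_{j\in[\bv]_n\setminus C}(u+x_j)\cdot\varpi_{a-r+1}^\varepsilon(u+x_{a-r+1})\cdots\varpi_a^\varepsilon(u+x_a)\,g .
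\]
Applying \eqref{equ:eigen} for $j=a,a-1,\dots,a-r+1$ in turn, we get
\[
\varpi_{S'}D(u)g=q_r(u)\,\varpi_{S'}\prod_{j\in[\bv]_n\setminus C}(u+x_j)\,g.
\]
This proves the proposition, and completes the proof of Theorem \ref{thm:intro}.
\end{proof}

\end{document}
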